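\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\def\para{\vspace{1.5mm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
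\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Spectral Picard-Vessiot fields and their Galois groups\\ for ordinary differential operators of any order and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the differential Galois group of the spectral problem $L\Psi=\lambda\Psi$ for every ordinary differential operator $L$ of order at least two, over any differential field of characteristic zero with algebraically closed constants. For $L$ in normal form the group is connected, and the spectral Picard-Vessiot field exists and is unique. If the centralizer of $L$ has rank one, the group is a torus defined by norms on the spectral curve. In higher rank it is, geometrically, a power of a special linear, symplectic or even orthogonal group, selected by the rank and by the operators intertwining $L$ with its adjoint. Every case occurs with polynomial coefficients. This extends the theorem of Morales-Ruiz, Rueda and Zurro on algebro-geometric Schr\"odinger operators to all orders and ranks, and answers in dimension one a question of Braverman, Etingof and Gaitsgory.
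\end{abstract}

\end{frontmatter}

\section{Introduction}

The operators that commute with an ordinary differential operator $L$ carry much information about its eigenfunctions \cite{BC,Kr}. Here we use them to describe the differential field generated by the solutions of
\begin{equation}\label{eq-problem}
L\Psi=\lambda\Psi ,
\end{equation}
where $\lambda$ is a constant transcendental over the coefficients. These lie in a differential field $(K,\partial)$ of characteristic zero with algebraically closed field of constants $C$. Until Section \ref{sec-general}, the operator is in normal form,
\begin{equation}\label{eq-normal}
L=\partial^n+u_2\partial^{n-2}+\cdots+u_n,\qquad n\geq 2 .
\end{equation}
Its centralizer $\cC(L)$ in $K[\partial]$ is the coordinate ring of the {\it spectral curve} $\Gamma$. The {\it rank} $r$ is the greatest common divisor of the orders of the elements of $\cC(L)$. We put
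\[
k=C(\lambda),\qquad F=C(\Gamma),\qquad d=[F:k]=n/r .
\]
The algebro-geometric operators are those with $r=1$. The case $\cC(L)=C[L]$, where $r=n$, is allowed.

\para

Morales-Ruiz, Rueda and Zurro \cite{MRZ} introduced the {\it spectral Picard-Vessiot field}: an extension of $K(\Gamma)$ generated by a fundamental set of solutions of \eqref{eq-problem}, with field of constants $C(\Gamma)$. Their main result \cite[Theorem C]{MRZ} constructs it for $n=2$ and $r=1$, by adjoining one transcendental hyperexponential element. Later work has treated factorization in order three \cite{RZ1,RZ2}, the equations of $\Gamma$ in any order \cite{JR}, and the variational equations of KdV \cite{MRRZ}. The construction of the field in higher order is posed as a problem in \cite[Section 1]{RZ2}.

The closest general result is due to Braverman, Etingof and Gaitsgory \cite{BEG}. For operators on a smooth variety or a formal polydisc, they prove that the Galois group at a generic eigenvalue is reductive, and that it is commutative exactly in the algebraically integrable case; see also \cite{Gri}. They ask which reductive groups occur \cite[3.3]{BEG}. Our goal is to compute the group for every ordinary differential operator.

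\para

{\bf Theorem A.} {\it Let $L$ be as in \eqref{eq-normal} and let $k_1$ be a finite extension of $C(\lambda)$. Then $L-\lambda$ has a Picard-Vessiot field over $Kk_1$. This field is unique up to isomorphism, and its Galois group is connected. In particular, $L-\lambda$ has exactly one spectral Picard-Vessiot field over $\Gamma$.}

\para

Existence by itself follows quickly from a general theorem on existentially closed constants \cite{GGO,KP}. The new content is connectedness, which gives uniqueness, and the computation below. Let $\cE$ be the Picard-Vessiot field over $K(\lambda)$, let $V\subset\cE$ be the solution space, and let $G\subset\GL(V)$ be the Galois group, an algebraic group over $k$. The spectral Picard-Vessiot field is $\cE F$. Its group is $G_F$ and its transcendence degree over $K(\Gamma)$ is $\dim G$. The centralizer makes $V$ an $r$-dimensional vector space over $F$. We regard $\GL_F(V)$ and $\SL_F(V)$ as algebraic groups over $k$.

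\para

{\bf Theorem B.} {\it If $r=1$, then $G$ is the torus in $\GL_F(V)=F^\times$ defined by the equations
\[
N_{F/F_0}(t)=1\qquad\text{for all fields } k\subseteq F_0\subsetneq F .
\]
Its dimension is the number of $n$-th roots of unity $\xi$ such that $\xi^{[F_0:k]}\neq1$ for all these $F_0$.}

\para

Hence $\dim G$ lies between Euler's $\varphi(n)$ and $n-1$, and it equals $n-1$ for prime $n$. The case $n=2$ gives back \cite[Theorem C]{MRZ}.

Call $L$ {\it self-dual} if $BL=L^*B$ for some nonzero $B\in K[\partial]$, where $L^*$ is the formal adjoint. Such a $B$ gives a bilinear form $b$ on $V$ (Lemma \ref{lem-form}).

\para

{\bf Theorem C.} {\it Let $r\geq2$. If $L$ is not self-dual, then $G=\SL_F(V)$. If $L$ is self-dual, then $G$ is the subgroup of $\SL_F(V)$ preserving $b$. Over an algebraic closure of $k$ the group is as follows.}
\[
\begin{array}{l|c|c}
 & G & \dim G\\ \hline
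L\text{ not self-dual} & (\SL_r)^d & d(r^2-1)\\
L\text{ self-dual, } r\text{ odd} & (\SL_r)^{d/2} & d(r^2-1)/2\\
L\text{ self-dual, } r\text{ even, }\ord B\text{ even} & (\Sp_r)^d & dr(r+1)/2\\
L\text{ self-dual, } r\text{ even, }\ord B\text{ odd} & (\SO_r)^d & dr(r-1)/2
\end{array}
\]
{\it Every operator of rank $2$ belongs to the third row, and $d$ is even in the second row. Subject to these restrictions, each row occurs for all $r$ and $d$ with $L\in C[x][\partial]$ and $K=C(x)$.}

\para

Finally we drop the normal form. Given $L=a_0\partial^n+a_1\partial^{n-1}+\cdots\in K[\partial]$ with $a_0\neq0$ and $n\geq2$, take a Picard-Vessiot extension $\tilde K=K(q,w)$ of $K$ with
\begin{equation}\label{eq-qw}
q^n=a_0,\qquad \frac{w'}{w}=\frac{n-1}{2n}\,\frac{a_0'}{a_0}-\frac{a_1}{na_0}.
\end{equation}
Then $\tilde L=w^{-1}Lw$ is in normal form for the derivation $q\partial$ of $\tilde K$, so Theorems B and C give the group $\tilde G$ of $\tilde L-\lambda$. For $\sigma$ in $\Delta=\Gal(\tilde K/K)$ write $\sigma q=\zeta^{-s(\sigma)}q$ and $\sigma w=\chi(\sigma)w$, where $\zeta$ is a primitive $n$-th root of unity.

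\para

{\bf Theorem D.} {\it For an arbitrary $L$ of order $n\geq2$, and every finite extension $k_1$ of $k$, the operator $L-\lambda$ has a Picard-Vessiot field over $Kk_1$. In a suitable basis of formal solutions at $\lambda=\infty$, its Galois group is
\[
G=\tilde G\cdot\{\chi(\sigma)\,c^{\,s(\sigma)}\mid\sigma\in\Delta\},
\]
where $c$ permutes the basis cyclically. The identity component is $\tilde G$ if $w$ is algebraic over $K$, and $\Gm\cdot\tilde G$ otherwise. The field is unique if and only if $G$ is connected.}

\para

The expansions of the eigenfunctions at $\lambda=\infty$ put a diagonal matrix $h$, whose entries are the $n$-th roots of unity, in the Lie algebra of $G$. The key step is Theorem \ref{thm-generation}: no proper normal $k$-subgroup of $G$ has $h$ in its Lie algebra. It plays the role of Ramis' density theorem \cite[Chapter 8]{VPS}, with the spectral parameter in place of the independent variable. The idea of recognizing a Galois group from such a matrix and from the differences of its eigenvalues is due to Katz \cite{Ka1,Ka2}, who used it at irregular singular points; see also \cite{KS}. Theorem B also uses a theorem of Pakovich and Muzychuk \cite{PM} on permutation groups.

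\para

\noindent{\it The paper is organized as follows.} Section \ref{sec-centralizer} relates $V$ to the centralizer and to the adjoint, and Section \ref{sec-formal} studies the formal solutions. Theorems A, B, C and D are proved in Sections \ref{sec-PV}, \ref{sec-rank1}, \ref{sec-higher} and \ref{sec-general}. Section \ref{sec-concluding} contains final remarks. The quoted results on Picard-Vessiot theory and on permutation groups are stated in \ref{app-PV} and \ref{app-cycle}.

\para

\noindent{\bf Notation.} We write $a'=\partial(a)$. For a field $k_1\supseteq C$, we denote by $Kk_1$ the fraction field of $K\otimes_Ck_1$, with $\partial k_1=0$. Its field of constants is $k_1$, and $K(\Gamma)=KF$. The dual of $V$ is $V^\vee$. For $m\in\bbZ^n$, indexed by $\bbZ/n$, and $\xi^n=1$, we put $m(\xi)=\sum_j m_j\xi^j$.

\section{The centralizer and the solution space}\label{sec-centralizer}

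The centralizer $\cC(L)$ is a commutative domain. It is a free $C[L]$-module, with one basis element for each residue class modulo $n$ that contains the order of one of its elements (\cite{Am}, \cite[Theorem 1.2]{Good}). Identifying $L$ with $\lambda$, its fraction field is therefore $F=\cC(L)\otimes_{C[\lambda]}k$, of degree $d=n/r$ over $k$.

\begin{defi}
Let $k_1\supseteq k$. A {\it Picard-Vessiot field} of $L-\lambda$ over $Kk_1$ is a differential field extension generated by a fundamental set of solutions of \eqref{eq-problem}, with field of constants $k_1$. For $k_1=F$ this is the {\it spectral Picard-Vessiot field} of \cite{MRZ}.
\end{defi}

\begin{prop}\label{prop-existence}
Every linear differential system over $K(\lambda)$ has a Picard-Vessiot field.
\end{prop}
\begin{proof}
A finitely generated $k$-subalgebra of $K(\lambda)$ lies in $(R\otimes_Ck)[1/p]$ for some finitely generated $C$-algebra $R\subset K$ and some nonzero $p\in R[\lambda]$. By the Nullstellensatz there is a $C$-homomorphism $R\to C$ that does not annihilate $p$. It induces a $k$-homomorphism from the subalgebra to $k$. Now apply Theorem \ref{thm-PVfacts}(1).
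\end{proof}

Fix a Picard-Vessiot field $\cE$ of $L-\lambda$ over $K(\lambda)$, with solution space $V$ and group $G$. The Wronskian is constant by \eqref{eq-normal}, so $G\subset\SL(V)$. Let $\mathbf A$ be the companion matrix of $L-\lambda$, whose entries lie in $K[\lambda]$. Let $\cM=K(\lambda)^n$, with connection $\nabla=\partial-\mathbf A$. The map $y\mapsto(y,y',\ldots,y^{(n-1)})$ identifies $V$ with the horizontal vectors of $\cE^n$.

For an operator $P$, the Lagrange concomitant $\{y_1,y_2\}_P$ is the unique bilinear differential expression with derivative $y_2\,Py_1-y_1\,P^*y_2$. The differential modules of $L-\lambda$ and $L^*-\lambda$ are dual. So $L^*-\lambda$ has a full solution space in $\cE$, and the concomitant of $L-\lambda$ identifies this space with $V^\vee$.

For $L^\flat=L$, the next lemma corresponds to \cite[Lemma 2.2]{BEG}.

\begin{lem}\label{lem-intertwine}
Let $L^\flat$ be $L$ or $L^*$, and let $V^\flat\subset\cE$ be the solution space of $L^\flat-\lambda$.
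\begin{enumerate}
\item No nonzero operator of $K[\partial]$ vanishes on $V$.
\item The $G$-maps $V\to V^\flat$ are the maps $p(\lambda)^{-1}B$, with $0\neq p\in C[\lambda]$, $B\in K[\partial]$ and $L^\flat B=BL$.
\end{enumerate}
In particular $\End_G(V)=F$, and $L$ is self-dual if and only if $\Hom_G(V,V^\vee)\neq0$.
\end{lem}
\begin{proof}
Each $B\in K[\partial]$ is uniquely a sum $\sum_{i<n}\sum_l b_{il}\partial^iL^l$ with $b_{il}\in K$. It acts on $V$ as $\sum_{i<n}(\sum_l b_{il}\lambda^l)\partial^i$. A nonzero operator of order less than $n$ cannot have $n$ independent solutions, which proves 1.

The maps listed in 2 are $G$-maps into $V^\flat$. Conversely, a $G$-map $f$ is given by a matrix $X$ over $K(\lambda)$ with $X'=\mathbf A^\flat X-X\mathbf A$, where $\mathbf A^\flat$ is the companion matrix of $L^\flat-\lambda$. Consider the ideal of those $p\in K[\lambda]$ for which $pX$ has entries in $K[\lambda]$. It is stable under $\partial$, because
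\[
p'X=(pX)'-\mathbf A^\flat(pX)+(pX)\mathbf A .
\]
Its monic generator $p$ has $\deg p'<\deg p$, so $p'=0$ and $p\in C[\lambda]$. The first row of $pX$ expresses $pf$ as an operator with coefficients in $K[\lambda]$. As in the first paragraph, this operator acts on $V$ as some $B\in K[\partial]$. Then $L^\flat B-BL$ vanishes on $V$, so it is zero.
\end{proof}

Suppose $BL=L^*B$ with $B\neq0$, and let $\varepsilon=(-1)^{\ord B}$. Taking adjoints gives $B^*L=L^*B^*$. We may therefore replace $B$ by $B+\varepsilon B^*$, which has the same order, and we assume from now on that $B^*=\varepsilon B$.

\begin{lem}\label{lem-form}
The formula $b(y_1,y_2)=\{y_1,By_2\}_{L-\lambda}$ defines a nonzero $G$-invariant bilinear form on $V$. It is alternating if $\ord B$ is even and symmetric if $\ord B$ is odd.
\end{lem}
\begin{proof}
The form is invariant and nonzero by Lemma \ref{lem-intertwine}. Put $P=L-\lambda$, so that $(BP)^*=\varepsilon BP$. Comparing derivatives gives
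\[
\{y_2,y_1\}_{BP}=-\varepsilon\{y_1,y_2\}_{BP},\qquad
\{y_1,y_2\}_{BP}=\{Py_1,y_2\}_B+\{y_1,B^*y_2\}_P .
\]
On $V$ the last expression is $\varepsilon\,b(y_1,y_2)$. Hence $b(y_2,y_1)=-\varepsilon\,b(y_1,y_2)$.
\end{proof}

\section{Formal solutions at infinity}\label{sec-formal}

Consider the fields of Puiseux series
\[
\Omega=\bigcup_{m\geq1}C((\lambda^{-1/m})),\qquad \hat K=\bigcup_{m\geq1}K((\lambda^{-1/m})),
\]
with $\partial$ acting on coefficients. The field of constants of $\hat K$ is $\Omega$, which is algebraically closed, and $K\Omega\subset\hat K$. Put $z=\lambda^{1/n}$, and let $\deg$ denote the degree in $z$. Let $\gamma$ be an automorphism of $\hat K$ that multiplies each $\lambda^{1/m}$ by an $m$-th root of unity, with $\gamma z=\zeta z$. It fixes $K(\lambda)$ and commutes with $\partial$.

The following classical series is the logarithmic derivative of the formal Baker-Akhiezer function.

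\begin{lem}\label{lem-riccati}
There is a unique $\phi\in z+K[[z^{-1}]]$ such that $\partial-\phi$ is a right factor of $L-\lambda$. The coefficient of $z^0$ in $\phi$ is zero.
\end{lem}
\begin{proof}
Put $p_0=1$ and $p_{i+1}=p_i'+\phi p_i$, so that $p_i=\phi^i+O(z^{i-2})$. The condition on $\phi$ is
\[
p_n+u_2p_{n-2}+\cdots+u_np_0=z^n .
\]
Write $\phi=z+\sum_{i\geq0}\beta_iz^{-i}$. The coefficient of $z^{n-1}$ on the left is $n\beta_0$. The coefficient of $z^{n-1-i}$ is $n\beta_i$ plus a differential polynomial in the $u_l$ and $\beta_0,\ldots,\beta_{i-1}$. So $\beta_0=0$, and the other $\beta_i$ are determined recursively.
\end{proof}

For $j\in\bbZ/n$ put
\begin{equation}\label{eq-phij}
\phi_j=\gamma^j\phi=\zeta^jz+O(z^{-1}),\qquad v_j=\gamma^j(p_0,\ldots,p_{n-1})\in K((z^{-1}))^n .
\end{equation}
Then $\nabla v_j=-\phi_jv_j$. The $v_j$ form a basis, because the leading coefficient of their determinant is a nonzero Vandermonde determinant.

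Let $\hat\cE=\hat K(\psi_0,\ldots,\psi_{n-1})$ be the Picard-Vessiot field of the diagonal system $\psi_j'=\phi_j\psi_j$. The $\psi_j$ form a fundamental set of solutions of \eqref{eq-problem}, with horizontal vectors $\psi_jv_j$. They generate a Picard-Vessiot field over $K\Omega$, which is isomorphic to $\cE\Omega$ since $\Omega$ is algebraically closed. We identify these two fields, so that
\[
V_\Omega=V\otimes_k\Omega=\bigoplus_j\Omega\psi_j .
\]
Put $\fg=\Lie(G_\Omega)$, and define $h\in\End(V_\Omega)$ by $h\psi_j=\zeta^j\psi_j$.

\begin{lem}\label{lem-h}
The endomorphism $h$ belongs to $\fg$.
\end{lem}
\begin{proof}
Restriction embeds $\Gal(\hat\cE/\hat K)$ in $G_\Omega$ as a closed diagonal subgroup. A character $m\in\bbZ^n$ is trivial on this subgroup exactly when $\psi^m=\prod_j\psi_j^{m_j}$ lies in $\hat K$. In that case $\sum_j m_j\phi_j$ is the logarithmic derivative of an element of $\hat K$, so it has degree at most $0$. By \eqref{eq-phij}, this gives $m(\zeta)=0$. Thus $h$ satisfies all the linear equations defining the Lie algebra of the subgroup.
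\end{proof}

Let $I_a\subset\bbZ/n$ be the residue class of $a$ modulo $d$, and let $V_a$ be the $\Omega$-span of the $\psi_j$ with $j\in I_a$. We call the $V_a$ the {\it blocks}. In the setting of \cite{BEG}, the irreducibility assertions below are found in Sections 1.6 and 3.3 of that paper.

\begin{prop}\label{prop-blocks}
\begin{enumerate}
\item The $k$-representation $V$ is irreducible. Hence every representation of $G$ is completely reducible.
\item The field $F$ acts on $\psi_j$ through a $k$-embedding $\tau_j:F\to\Omega$, and $\tau_{j+1}=\gamma\tau_j$. For $k\subseteq F_0\subseteq F$, the embeddings $\tau_i$ and $\tau_j$ agree on $F_0$ if and only if $i\equiv j$ modulo $[F_0:k]$.
\item The $d$ blocks are irreducible and pairwise non-isomorphic $G_\Omega$-modules of dimension $r$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U\subset V$ be $G$-stable, and let $N\subset\cM$ be the corresponding differential submodule. Since $h$ has distinct eigenvalues, $U_\Omega$ is spanned by the $\psi_j$ with $j$ in some set $S$. Then $v_j\in\hat K\otimes N$ exactly when $j\in S$. But $\gamma$ preserves $\hat K\otimes N$ and sends $v_j$ to $v_{j+1}$. So $S$ is empty or all of $\bbZ/n$. A group with a faithful irreducible representation has trivial unipotent radical, and 1 follows.

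The field $F$ commutes with $h$, so each $\psi_j$ is an eigenvector for $F$. For $A=\sum_i\alpha_i\partial^i\in\cC(L)$, the eigenvalue is $\gamma^j(\sum_i\alpha_ip_i)$. Thus $\tau_{j+1}=\gamma\tau_j$. As $V$ is a vector space over $F_0$, all $[F_0:k]$ embeddings of $F_0$ occur among the restrictions of the $\tau_j$. They form a single cycle under $\gamma$, which proves 2.

So the blocks are the eigenspaces of $F$. Statement 3 follows from complete reducibility and from $\End_{G_\Omega}(V_\Omega)=F\otimes_k\Omega=\Omega^d$.
\end{proof}

\section{Spectral Picard-Vessiot fields}\label{sec-PV}

Lemma \ref{lem-h} is local at $\lambda=\infty$. The next theorem turns it into global information, using that $\mathbf A$ has no pole at any finite value of $\lambda$.

\begin{thm}\label{thm-generation}
Let $H$ be a closed normal $k$-subgroup of $G$ with $h\in\Lie(H_\Omega)$. Then $H=G$.
\end{thm}
\begin{proof}
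Suppose $H\neq G$. By complete reducibility, $G/H$ has a nontrivial irreducible $k$-representation $U$. Since $G\subset\SL(V)$, we can embed $U$ in $V^{\otimes m}$ for some $m\geq1$. Let $N\subset\cM^{\otimes m}=K(\lambda)^{n^m}$ be the corresponding differential submodule. We will find a nonzero horizontal vector in $N$. This gives a nonzero invariant vector in $U$, a contradiction.

For $J=(j_1,\ldots,j_m)$ put
\[
v_J=v_{j_1}\otimes\cdots\otimes v_{j_m},\qquad \phi_J=\phi_{j_1}+\cdots+\phi_{j_m}.
\]
Let $\cJ$ be the set of $J$ with $\zeta^{j_1}+\cdots+\zeta^{j_m}=0$. Since $h$ annihilates $U_\Omega$, the module $N$ lies in the $\hat\cE$-span of the $v_J$ with $J\in\cJ$. All the $v_J$ together form a basis over $K((z^{-1}))$. Hence every $x\in N$ satisfies
\begin{equation}\label{eq-nabla}
x=\sum_{J\in\cJ}x_Jv_J,\qquad \nabla x=\sum_{J\in\cJ}(x_J'-\phi_Jx_J)v_J,\qquad x_J\in K((z^{-1})).
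\end{equation}
By \eqref{eq-phij}, we have $\deg\phi_J\leq-1$ for $J\in\cJ$. Put $\nu(x)=\max_J\deg x_J$, with $\nu(0)=-\infty$.

The space $N_0=N\cap K[\lambda]^{n^m}$ is nonzero and stable under $\nabla$. The entries of $v_J$ have degree at most $m(n-1)$, and a nonzero polynomial in $\lambda$ has nonnegative degree. So $\nu(x)\geq-m(n-1)$ for every nonzero $x\in N_0$. Let $\nu_0$ be the least value of $\nu$ on $N_0\setminus\{0\}$, and put
\[
N_1=\{x\in N_0\mid\nu(x)\leq\nu_0\}.
\]
This is a nonzero $K$-vector space, stable under $\nabla$ by \eqref{eq-nabla}. Let $\ell:N_1\to K^{\cJ}$ send $x$ to the vector of coefficients of $z^{\nu_0}$ in the $x_J$. The map $\ell$ is $K$-linear, and it is injective by the minimality of $\nu_0$. Moreover \eqref{eq-nabla} gives
\[
\ell(\nabla x)=\ell(x)' .
\]

Thus $\ell(N_1)$ is a nonzero subspace of $K^{\cJ}$ that is stable under differentiation. Take a vector $\ell(x)$ of its reduced echelon basis. Its derivative lies in the subspace and vanishes at every pivot position, so it is zero. Hence $x\neq0$ and $\nabla x=0$.
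\end{proof}

{\bf Proof of Theorem A.} By Proposition \ref{prop-existence} and Theorem \ref{thm-PVfacts}(3), the field $\cE k_1$ is a Picard-Vessiot field over $Kk_1$, with group $G_{k_1}$. Theorem \ref{thm-generation}, applied to the identity component of $G$, shows that $G$ is connected. So $H^1(k_1,G)$ is trivial by Theorem \ref{thm-steinberg}, and uniqueness follows from Theorem \ref{thm-PVfacts}(4). \qed

\section{Algebro-geometric operators}\label{sec-rank1}

In this section $r=1$. Then $G$ lies in the torus $\GL_F(V)=F^\times$. The character group of this torus is $\bbZ^n$, with basis $\tau_0,\ldots,\tau_{n-1}$. The absolute Galois group of $k$ acts on these embeddings through a permutation group $W$, the monodromy group of the covering $\lambda:\Gamma\to\mathbb A^1$. By Proposition \ref{prop-blocks}(2), $W$ contains the cycle $j\mapsto j+1$.

\para

{\bf Proof of Theorem B.} Intermediate fields of $F/k$ correspond to $W$-invariant partitions of the set of embeddings. By Proposition \ref{prop-blocks}(2), the field $F_0$ corresponds to the partition into residue classes modulo $[F_0:k]$. So the set $D(W)$ of \ref{app-cycle} is the set of these degrees.

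Let $T$ be the intersection of the kernels of the norms $N_{F/F_0}$ with $F_0\neq F$. The kernel of $N_{F/F_0}$ is defined by the characters $\sum_{j\equiv a}\tau_j$, one for each residue class $a$ modulo $[F_0:k]$. Hence the characters that are trivial on $T$ form the lattice $\Lambda_W$ of Lemma \ref{lem-lattice}.

Each $m\in\Lambda_W$ has $m(\zeta)=0$, so $h\in\Lie(T_\Omega)$. Since $G$ is commutative, Theorem \ref{thm-generation} applies to $G\cap T$ and gives $G\subset T$. Conversely, the characters that are trivial on $G$ form a $W$-stable lattice. They satisfy $m(\zeta)=0$ by Lemma \ref{lem-h}, so they belong to $\Lambda_W$ by Lemma \ref{lem-lattice}. Hence $G=T$. The same lemma gives the dimension. \qed

\begin{ex}
If $n$ is prime, then $G$ is the norm-one torus of $F/k$. In particular, the spectral Picard-Vessiot field of every third-order algebro-geometric operator in normal form has transcendence degree $2$ over $K(\Gamma)$.

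For composite $n$, the order does not determine the dimension. If $L=p(\partial)$ with $p\in C[t]$, then $F=C(t)$ and $\lambda=p(t)$. The intermediate fields correspond to the decompositions of $p$. For
\[
L=\partial^6,\qquad \partial^6+\partial^2,\qquad \partial^6+\partial^3,\qquad \partial^6+\partial,
\]
the sets of degrees $[F_0:k]$ with $F_0\neq F$ are $\{1,2,3\}$, $\{1,3\}$, $\{1,2\}$ and $\{1\}$. The dimensions are $2$, $3$, $4$ and $5$.
\end{ex}

\section{Operators of higher rank}\label{sec-higher}

We now assume $r\geq2$.

\begin{lem}\label{lem-semisimple}
The group $G$ is contained in $\SL_F(V)$ and is semisimple.
\end{lem}
\begin{proof}
The trace of $h$ on $V_a$ is $\zeta^a\sum_{l=0}^{r-1}\zeta^{dl}=0$. So Theorem \ref{thm-generation} applies to $G\cap\SL_F(V)$, which proves the inclusion. By Schur's lemma, the center of $G$ acts on each block by $r$-th roots of unity. Hence the connected reductive group $G$ has finite center.
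\end{proof}

Let $E_{ij}$ be the matrix units in the basis $(\psi_j)$. The centralizer $\ft$ of $h$ in $\fg$ consists of the diagonal matrices of $\fg$, so it is a Cartan subalgebra. Let $\epsilon_j$ be the weight of $\psi_j$. These weights are distinct, because $h\in\ft$. If $n$ is even, put $\bar j=j+n/2$, so that $\zeta^{\bar j}=-\zeta^j$.

\begin{lem}\label{lem-roots}
For each root $\alpha$ of $\fg$, a root vector $X_\alpha$ and the coroot $H_\alpha$ have one of the following forms, with $i\neq j$ and $i\equiv j$ modulo $d$:
\[
\begin{array}{lll}
\text{single root:} & X_\alpha=E_{ij}, & H_\alpha=E_{ii}-E_{jj};\\[1mm]
\text{double root:} & X_\alpha=E_{ij}+\kappa E_{\bar j\,\bar i}, & H_\alpha=E_{ii}-E_{jj}+E_{\bar j\,\bar j}-E_{\bar i\,\bar i}.
\end{array}
\]
In the second case $n$ is even, $\kappa\neq0$, and $i,j,\bar i,\bar j$ are distinct. In both cases $X_{-\alpha}$ has its nonzero entries in the transposed positions.
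\end{lem}
\begin{proof}
The vector $X_\alpha$ is a combination of the $E_{ij}$ with $\zeta^i-\zeta^j=\alpha(h)$, and $\alpha(h)\neq0$. Embed $\bbQ(\zeta)$ in $\mathbb C$. A circle and a nontrivial translate of it meet in at most two points. So if $(\xi_1,\xi_2)$ are distinct points of the unit circle, the only other possible pair with the same difference is $(-\xi_2,-\xi_1)$. When these pairs coincide, the circles are tangent and there is no second pair. This gives the form of $X_\alpha$. We have $i\equiv j$ because $\fg$ preserves the blocks.

In both cases $X_\alpha^2=0$. Under the $\fsl_2$-triple of $\alpha$, the space $V_\Omega$ is therefore a sum of trivial modules and of $\operatorname{rank}X_\alpha$ two-dimensional modules. The diagonal matrix $H_\alpha$ equals $-1$ on each basis vector not killed by $X_\alpha$, and $+1$ on its image. This accounts for all its nonzero eigenvalues. Finally, $X_{-\alpha}$ maps these images back.
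\end{proof}

Call {\it component} a set $O=I_a$ if $n$ is odd, and a set $O=I_a\cup I_{\bar a}$ if $n$ is even. Every root vector is supported on one component. So $\fg=\bigoplus_O\fg_O$, where $\fg_O$ is generated by the root vectors supported on $O$.

\begin{prop}\label{prop-lie}
For each component $O$, one of the following holds.
\begin{enumerate}
\item $\fg_O$ is the direct sum of the algebras $\fsl(V_a)$ with $I_a\subset O$.
\item $r\geq3$ is odd, $I_a\neq I_{\bar a}$, $V_{\bar a}\simeq V_a^\vee$, and $\fg_O$ maps isomorphically onto $\fsl(V_a)$.
\item $r\geq4$ is even, $O=I_a$, and $\fg_O$ is the full Lie algebra of a nondegenerate symmetric or alternating form on $V_a$.
\end{enumerate}
\end{prop}
\begin{proof}
Join $i$ and $j$ by an edge if $E_{ij}$ occurs in a root vector. Since $G$ is connected, the blocks are irreducible under $\fg$. So the graph is connected on each $I_a$. The reflection attached to an edge exchanges $\epsilon_i$ and $\epsilon_j$, and therefore the Weyl group is transitive on each $I_a$. Recall also that the matrices $E_{ij}$ and $E_{ji}$, taken over the edges of a connected graph, generate the special linear algebra on its vertices. If all roots supported on $O$ are single, this gives case 1.

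Assume that some root supported on $O$ is double. Consider the set of indices $i$ such that $\epsilon_i(H_\alpha)\neq0$ for some double root $\alpha$. It is stable under $i\mapsto\bar i$. It is also stable under the Weyl group, which preserves the ranks of root vectors. Hence it contains $O$. A double root equals both $\epsilon_i-\epsilon_j$ and $\epsilon_{\bar j}-\epsilon_{\bar i}$. So for every $i\in O$ there is an index $l\neq i,\bar i$ with
\begin{equation}\label{eq-weights}
\epsilon_i+\epsilon_{\bar i}=\epsilon_l+\epsilon_{\bar l}.
\end{equation}

If $E_{ij}$ were a root vector with $i\in O$ and $j\neq\bar i$, then its coroot would give the value $1$ on the left of \eqref{eq-weights} and a value at most $0$ on the right. So every single root supported on $O$ has $j=\bar i$. By Lemma \ref{lem-roots}, the form $\epsilon_i+\epsilon_{\bar i}$ now vanishes on all coroots, and hence on $\ft$, for every $i\in O$. The irreducible modules $V_{\bar a}$ and $V_a^\vee$ have the same weights, so they are isomorphic.

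{\it Suppose $r$ is odd.} Then $n/2\equiv d/2$ modulo $d$, so $I_a\neq I_{\bar a}$. The root vectors restrict to multiples of matrix units on $V_a$, and these generate $\fsl(V_a)$. The action on $V_{\bar a}$ is the dual one. This is case 2.

{\it Suppose $r$ is even.} Then $O=I_a$, and $r\geq4$ because a double root involves four indices. The irreducible self-dual module $V_a$ carries a nondegenerate invariant form, which is symmetric or alternating and pairs $\psi_j$ only with $\psi_{\bar j}$. Let $\fs\supseteq\fg_O$ be its Lie algebra.

Identify each $j\in O$ with $\bar j$. Single roots become loops, so the double roots connect the quotient graph. Choose a spanning tree made of such edges. A double root joining $i$ to $j$ also joins $\bar i$ to $\bar j$. So the tree lifts to a tree on a set $O^+$ that contains one element of each pair $\{j,\bar j\}$. Let $U^+$ and $U^-$ be spanned by the $\psi_j$ with $j\in O^+$ and $j\in O\setminus O^+$, respectively. These are complementary totally isotropic subspaces, and
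\[
\fs=\fs_-\oplus\mathfrak{gl}(U^+)\oplus\fs_+ .
\]
Here $\fs_\pm$ is the exterior or symmetric square of $U^\pm$, an irreducible $\fsl(U^+)$-module.

The root vectors of the lifted tree generate $\fsl(U^+)$. By Lemma \ref{lem-roots}, every root vector of $\fg_O$ lies in one of the three summands. Neither $U^+$ nor $U^-$ is stable under $\fg_O$, so $\fg_O$ meets both $\fs_+$ and $\fs_-$ nontrivially, and thus contains them. The semisimple algebra $\fs$ is generated by $\fsl(U^+)$, $\fs_+$ and $\fs_-$. Hence $\fg_O=\fs$, which is case 3.
\end{proof}

We next show that all the cases occur. The argument by weights is Dixmier's \cite{Dix}.

\begin{prop}\label{prop-examples}
Let $K=C(x)$ and $\partial=d/dx$. For the following operators $P$, the operator $L=P^d$ has centralizer $C[P]$, and so it has rank $r$.
\begin{enumerate}
\item $P=\partial^r+x$ with $r\geq3$ odd, or $P=\partial^r+x\partial$ with $r\geq4$ even. Here $L$ is not self-dual.
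\item $P=\partial^r+x\partial+\frac12$ with $r\geq3$ odd and $d$ even. Here $L=L^*$.
\item $P=\partial^r+x$ with $r$ even. Here $L=L^*$.
\item $P=\partial^r+x\partial^2+\frac12\partial$ with $r\geq4$ even. Here $\partial L=L^*\partial$.
\end{enumerate}
\end{prop}
\begin{proof}
The operator $Q_m=\partial^m+x\partial+\frac12$ is skew-adjoint for odd $m$. In 2 we have $P=Q_r$, and in 4 we have $P=Q_{r-1}\partial$. This gives the identities in 2 and 4, and the one in 3 is clear.

Suppose $L^\flat B=BL$ with $L^\flat\in\{L,L^*\}$ and $B=\sum b_i\partial^i\neq0$. Then $L^\flat$ is monic, and hence in normal form. Comparing coefficients expresses $nb_i'$ as a differential polynomial in the $b_j$ with $j>i$, with coefficients in $C[x]$. By descending induction, all the $b_i$ are polynomials.

Let $x\partial^l$ be the term of $P$ containing $x$. Give $\partial$ weight $1$ and $x$ weight $r-l$. The graded ring of $C[x][\partial]$ is the polynomial ring $C[x,\xi]$, and $P$ has leading form $f=\xi^l(\xi^{r-l}+x)$. Let $g$ be the leading form of $B$, of weight $m$. If $L^\flat=L^*$, then $f(x,-\xi)^dg=gf^d$. This is impossible when $l\not\equiv r$ modulo $2$, which proves the claim in 1.

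If $L^\flat=L$, then the Poisson bracket of $f$ and $g$ vanishes. Euler's identity then shows that $g^r/f^m$ is constant. As $f$ has a simple irreducible factor, $r$ divides $m$ and $g$ is a constant multiple of $f^{m/r}$. Subtracting that multiple of $P^{m/r}$ lowers the weight, and induction gives $B\in C[P]$.
\end{proof}

{\bf Proof of Theorem C.} By Lemma \ref{lem-intertwine} and the irreducibility of $V$, the operator $L$ is self-dual exactly when $V\simeq V^\vee$, and the form $b$ is then nondegenerate.

If $r=2$, only case 1 of Proposition \ref{prop-lie} is possible. Since $G$ is connected, $G_\Omega=(\SL_2)^d$. The blocks are self-dual and carry only alternating invariant forms. So $L$ is self-dual, and $\ord B$ is even by Lemma \ref{lem-form}.

Let $r\geq3$. If $L$ is not self-dual, then $\Hom_G(V,V^\vee)=0$, which excludes cases 2 and 3. Hence $G=\SL_F(V)$.

If $L$ is self-dual, the dual of each block is isomorphic to a block. This excludes case 1, because there the ideal $\fsl(V_a)$ acts nontrivially only on $V_a$, and $V_a\not\simeq V_a^\vee$. The form $b$ pairs $V_a$ with $V_{\bar a}$ and with no other block, and this pairing is the unique invariant one up to a scalar. By cases 2 and 3, $\fg$ is the Lie algebra of the subgroup of $\SL_F(V)$ preserving $b$. Over $\Omega$ this subgroup is $(\SL_r)^{d/2}$ for odd $r$. For even $r$ it is $(\Sp_r)^d$ or $(\SO_r)^d$, according to Lemma \ref{lem-form}. It is connected, so it equals $G$.

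The last assertion of the theorem is Proposition \ref{prop-examples}. \qed

\para

We can now compare with \cite{MRZ} in any rank $r\geq1$. For $A\in\cC(L)$, let $\mu_A\in F$ be the corresponding function on $\Gamma$, regarded as a constant of $K(\Gamma)$. The common solutions in $\cE F$ of the equations $A\Psi=\mu_A\Psi$ form a $G_F$-stable space of dimension $r$. This is the solution space of a monic right factor $\cL\in K(\Gamma)[\partial]$ of $L-\lambda$. For $n=2$ and $r=1$, it is the intrinsic right factor of \cite{MRZ}.

\begin{cor}
The operator $\cL$ has a unique Picard-Vessiot field over $K(\Gamma)$.
\begin{enumerate}
\item If $r=1$, this field is generated by one transcendental hyperexponential element. It is the whole spectral Picard-Vessiot field if and only if $n=2$.
\item If $r\geq2$, its group is $\SL_r$ in the first two rows of Theorem C, and a symplectic or special orthogonal group of degree $r$ in the last two rows, respectively. In particular, the Wronskian of a basis of common eigenfunctions in $\cE F$ belongs to $K(\Gamma)$.
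\end{enumerate}
\end{cor}
\begin{proof}
Embedding $F$ in $\Omega$ by $\tau_0$ turns the solution space of $\cL$ into the block $V_0$. The group of $\cL$ is the image of $G_F$ on this space. It is connected, which gives uniqueness as in Theorem A. Statement 2 follows from Theorem C. If $r=1$, the image is $\Gm$ because $h\psi_0\neq0$. For $n=2$, the group $G\subset\SL_2$ is diagonal and acts faithfully on $V_0$. For $n\geq3$, we have $\dim G\geq\varphi(n)\geq2$.
\end{proof}

\section{Operators that are not in normal form}\label{sec-general}

Let $L=a_0\partial^n+a_1\partial^{n-1}+\cdots$ be arbitrary, with $n\geq2$, and let $q,w$ be as in \eqref{eq-qw}. The operator $\tilde L=w^{-1}Lw$ has coefficients in $K$. Both $\tilde L$ and $(q\partial)^n$ begin with $a_0\partial^n+\frac{n-1}{2}a_0'\partial^{n-1}$. So Section \ref{sec-formal} applies to $\tilde L$ over $(\tilde K,q\partial)$.

Let $\Sigma$ be the field of Puiseux series over $\tilde K$, on whose coefficients $\Delta$ acts. The formal solutions of $\tilde L-\lambda$ satisfy $\psi_j'=\omega_j\psi_j$, where
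\[
\omega_j=\zeta^jz/q+\sum_{i\geq1}\zeta^{-ij}\theta_iz^{-i},\qquad\theta_i\in\tilde K .
\]
For $\sigma\in\Delta$, the uniqueness in Lemma \ref{lem-riccati} gives $\sigma\omega_j=\omega_{j+s(\sigma)}$. Equivalently, $\sigma\theta_i=\zeta^{-is(\sigma)}\theta_i$.

\begin{lem}\label{lem-lift}
After multiplying the $\psi_j$ by suitable nonzero constants, every $\sigma\in\Delta$ extends to a differential automorphism of $\Sigma(\psi_0,\ldots,\psi_{n-1})$ with $\sigma\psi_j=\psi_{j+s(\sigma)}$.
\end{lem}
\begin{proof}
Let $S$ be the set of $i\geq1$ such that $\theta_i$ has a primitive in $\tilde K$. For $i\in S$, the $C$-space spanned by $1$ and a primitive of $\theta_i$ is a rational representation of the diagonalizable group $\Delta$. So there is a primitive $g_i$ with $\sigma g_i=\zeta^{-is(\sigma)}g_i$ for all $\sigma$.

Let $\Lambda$ be the lattice of $m\in\bbZ^n$ with $\psi^m\in\Sigma$. The logarithmic derivative of $\psi^m$ is
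\[
m(\zeta)z/q+\sum_{i\geq1}m(\zeta^{-i})\theta_iz^{-i}.
\]
The logarithmic derivative of an element of $\Sigma$ has no terms of positive degree, and its coefficients of negative degree have primitives in $\tilde K$. So each $m\in\Lambda$ satisfies $m(\zeta)=0$, and $m(\zeta^{-i})=0$ for all $i\geq1$ outside $S$. Conversely, under these conditions the series
\[
f_m=\exp\Big(\sum_{i\in S}m(\zeta^{-i})g_iz^{-i}\Big)\in\tilde K[[z^{-1}]]
\]
has the same logarithmic derivative as $\psi^m$. Hence the conditions characterize $\Lambda$, which is therefore stable under cyclic shifts.

The map $m\mapsto\psi^m/f_m$ is a homomorphism $\Lambda\to\Omega^\times$. It extends to $\bbZ^n$, since $\Omega^\times$ is divisible. After rescaling the $\psi_j$, we may thus assume $\psi^m=f_m$ for all $m\in\Lambda$.

Monomials in distinct classes modulo $\Lambda$ are linearly independent over $\Sigma$, because they transform by distinct characters of the Galois group over $\Sigma$. So the equations $\psi^m=f_m$ generate all relations in $\Sigma[\psi_0^{\pm1},\ldots,\psi_{n-1}^{\pm1}]$. Now $\sigma f_m=f_{\tilde m}$, where $\tilde m_{j+s(\sigma)}=m_j$. The proposed extension of $\sigma$ therefore preserves these relations. It commutes with $\partial$ because $\sigma\omega_j=\omega_{j+s(\sigma)}$.
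\end{proof}

{\bf Proof of Theorem D.} Existence follows from Proposition \ref{prop-existence} and Theorem \ref{thm-PVfacts}(3). Consider the system consisting of $L-\lambda$ and the first-order equations of $q$ and $w$. The $w\psi_j$ form a fundamental set of solutions of $L-\lambda$, so the Picard-Vessiot field of this system over $K\Omega$ is $\tilde K\Omega\langle\psi_0,\ldots,\psi_{n-1}\rangle$. Its group $G_1$ fits in an exact sequence
\[
1\longrightarrow\tilde G_\Omega\longrightarrow G_1\longrightarrow\Delta_\Omega\longrightarrow1,
\]
and $G_\Omega$ is the image of $G_1$ on the span of the $w\psi_j$.

By Lemma \ref{lem-lift}, each $\sigma\in\Delta(C)$ lifts to an element of $G_1$ that acts on this span as $\chi(\sigma)c^{\,s(\sigma)}$. The map $\sigma\mapsto\chi(\sigma)c^{\,s(\sigma)}$ is a homomorphism of algebraic groups, and $\Delta(C)$ is dense in $\Delta_\Omega$. The formula for $G$ follows. If $w$ is algebraic, then $\Delta$ is finite. Otherwise its identity component is $\Gm$, which acts by scalars. Since $\tilde G$ is connected, this determines $G^0$.

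For uniqueness, take a Picard-Vessiot field of the same system over $K(\lambda)$. Its group is an extension of a closed $k$-subgroup of $\Gm^2$ by a connected group. So, for the corresponding Picard-Vessiot field of $L-\lambda$, the group $G/G^0$ is a product of groups $\mu_m$. We have $H^1(k_1,\mu_m)=k_1^\times/k_1^{\times m}$, which is nontrivial for $m>1$. By Theorem \ref{thm-steinberg}, the set $H^1(k_1,G)$ is trivial exactly when $G=G^0$. Now apply Theorem \ref{thm-PVfacts}(4). \qed

\begin{ex}
For $L=x\partial^2+\frac12\partial$ over $C(x)$, we have $q=\sqrt x$, $w=1$ and $\tilde L=(q\partial)^2$. Theorem D gives $G=\Gm\rtimes\bbZ/2$, in agreement with the solutions $\exp(\pm2\sqrt{\lambda x})$. So uniqueness in Theorem A can fail outside the normal form.
\end{ex}

\section{Concluding remarks}\label{sec-concluding}

Theorems B, C and D determine the generic Galois group of every ordinary differential operator of order at least two. If a commutative algebra of operators contains $L$, its common eigenspace at a generic point is a $G_\Omega$-stable subspace of $V_\Omega$. The Galois group of that eigenvalue problem is the image of $G_\Omega$ on this subspace. This answers the question of \cite[3.3]{BEG} for systems on a curve. In particular, only simple factors of types $A$, $C$ and $D$ appear, and no exceptional group does. The question for commuting partial differential operators is not treated here.

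\para

The same description holds for the classical Picard-Vessiot group of $L-\lambda_0$ when $\lambda_0\in C$ is very general, by the argument of \cite[1.3]{BEG}. Suppose that $K$ is generated over $C$, as a differential field, by the coefficients of $L$. Let $C_0$ be the algebraic closure in $C$ of the constants of the differential field that they generate over $\bbQ$. Then $C_0$ is countable, and $K=K_0C$, where $K_0$ is generated over $C_0$ by the coefficients. For $\lambda_0\notin C_0$, Theorem \ref{thm-PVfacts}(3) shows that both $G$ and the group of $L-\lambda_0$ over $K$ come from the group of $L-\lambda$ over $K_0(\lambda)$ by extension of scalars. We do not describe the groups at the remaining values of $\lambda_0$.

\appendix

\section{Picard-Vessiot theory over non-closed constants}\label{app-PV}

For algebraically closed constants we use the classical theory \cite{VPS}. The general case rests on Deligne's correspondence between Picard-Vessiot fields and fibre functors \cite[Section 9]{De}; see also \cite[Section 2]{GGO} and \cite{CHP}.

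\begin{thm}\label{thm-PVfacts}
Let $\Sigma$ be a differential field of characteristic zero with field of constants $k$, and let $\cM$ be a differential module over $\Sigma$.
\begin{enumerate}
\item {\rm(\cite[Theorem 2.2]{GGO}, \cite{KP})} If every finitely generated $k$-subalgebra of $\Sigma$ admits a $k$-homomorphism to $k$, then $\cM$ has a Picard-Vessiot field.
\item Let $\cE$ be a Picard-Vessiot field of $\cM$, with solution space $V$. Its Galois group $G$ is a closed $k$-subgroup of $\GL(V)$, whose dimension is the transcendence degree of $\cE/\Sigma$. Taking horizontal vectors over $\cE$ is an equivalence between the Tannakian category generated by $\cM$ and the category of finite-dimensional $k$-representations of $G$.
\item For any field extension $k_1/k$, the fraction field $\cE k_1$ of $\cE\otimes_kk_1$ is a Picard-Vessiot field over $\Sigma k_1$, with group $G_{k_1}$.
\item The isomorphism classes of Picard-Vessiot fields of $\cM$ over $\Sigma$ are in bijection with $H^1(k,G)$.
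\end{enumerate}
\end{thm}

By Tsen's theorem, a finite extension of $C(\lambda)$ is a field of dimension at most one. So the theorems of Steinberg and Springer apply to it.

\begin{thm}[{\cite[III.2.3 and III.2.4]{Se}}]\label{thm-steinberg}
Let $G$ be a linear algebraic group over a finite extension $k_1$ of $C(\lambda)$. The map $H^1(k_1,G)\to H^1(k_1,G/G^0)$ is bijective. In particular, $H^1(k_1,G)$ is trivial if $G$ is connected.
\end{thm}

\section{Permutation groups containing a full cycle}\label{app-cycle}

Let $W$ be a group of permutations of $\bbZ/n$ containing $j\mapsto j+1$. Let $D(W)$ be the set of divisors $e$ of $n$ such that $W$ permutes the residue classes modulo $e$. Let $P_e\subset\bbQ^n$ be spanned by the indicator functions of these classes. Orthogonal complements refer to the standard scalar product.

\begin{thm}[{Pakovich and Muzychuk \cite[Theorem 3.1]{PM}}]\label{thm-PM}
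Every irreducible $W$-invariant subspace of $\bbQ^n$ has the form $P_e\cap\bigcap_fP_f^\perp$, where $e\in D(W)$ and $f$ runs over the proper divisors of $e$ that belong to $D(W)$.
\end{thm}

\begin{lem}\label{lem-lattice}
Put $D=D(W)\setminus\{n\}$, and let $\Lambda_W\subset\bbZ^n$ be generated by the indicator functions of the residue classes modulo $e$, for $e\in D$. Then $\Lambda_W$ is the largest $W$-stable subgroup of $\{m\in\bbZ^n\mid m(\zeta)=0\}$. The quotient $\bbZ^n/\Lambda_W$ is free, and its rank is the number of $n$-th roots of unity $\xi$ with $\xi^e\neq1$ for all $e\in D$.
\end{lem}
\begin{proof}
For any field $\mathbb F$, identify $\mathbb F^n$ with $\mathbb F[t]/(t^n-1)$. The indicator functions of the classes modulo $e$ span the kernel of $t^e-1$. The sum of these kernels over $e\in D$ has dimension
\[
\deg\operatorname{lcm}_{e\in D}(t^e-1)=\sum_{\emptyset\neq J\subseteq D}(-1)^{|J|+1}\gcd J ,
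\]
because $\gcd(t^e-1,t^f-1)=t^{\gcd(e,f)}-1$ over every field. This dimension does not depend on $\mathbb F$, so $\bbZ^n/\Lambda_W$ has no torsion. Counting the roots of the least common multiple in characteristic zero gives the rank.

The lattice $\Lambda_W$ is $W$-stable, and its generators satisfy $m(\zeta)=0$. By Theorem \ref{thm-PM}, the orthogonal complement of $\bbQ\Lambda_W=\sum_{e\in D}P_e$ is irreducible. So $\bbQ\Lambda_W$ is a maximal proper invariant subspace of $\bbQ^n$. Let $\Lambda$ be a $W$-stable subgroup on which $m(\zeta)=0$. Then $\bbQ\Lambda+\bbQ\Lambda_W$ is a proper invariant subspace, and hence $\Lambda\subset\bbQ\Lambda_W\cap\bbZ^n=\Lambda_W$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{Am} Amitsur, S.A., 1958. Commutative linear differential operators. Pacific J. Math. 8, 1--10.

\bibitem{BEG} Braverman, A., Etingof, P., Gaitsgory, D., 1997. Quantum integrable systems and differential Galois theory. Transformation Groups 2, 31--56. arXiv:alg-geom/9607012.

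\bibitem{BC} Burchnall, J.L., Chaundy, T.W., 1928. Commutative ordinary differential operators. Proc. R. Soc. A 118, 557--583.

\bibitem{CHP} Crespo, T., Hajto, Z., van der Put, M., 2016. Real and $p$-adic Picard-Vessiot fields. Math. Ann. 365, 93--103.

\bibitem{De} Deligne, P., 1990. Cat\'egories tannakiennes. The Grothendieck Festschrift, Vol. II. Birkh\"auser, 111--195.

\bibitem{Dix} Dixmier, J., 1968. Sur les alg\`ebres de Weyl. Bull. Soc. Math. France 96, 209--242.

\bibitem{GGO} Gillet, H., Gorchinskiy, S., Ovchinnikov, A., 2013. Parameterized Picard-Vessiot extensions and Atiyah extensions. Adv. Math. 238, 322--411. arXiv:1110.3526.

\bibitem{Good} Goodearl, K.R., 1983. Centralizers in differential, pseudo-differential, and fractional differential operator rings. Rocky Mountain J. Math. 13, 573--618.

\bibitem{Gri} Grigorenko, N.V., 2009. Algebraic-geometric operators and Galois differential theory. Ukrainian Math. J. 61, 14--29.

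\bibitem{JR} Jim\'enez-Pastor, A., Rueda, S.L., 2026. Gr\"obner bases of Burchnall-Chaundy ideals for ordinary differential operators. arXiv:2602.11402.

\bibitem{KP} Kamensky, M., Pillay, A., 2016. Interpretations and differential Galois extensions. Int. Math. Res. Not. 2016, 7390--7413. arXiv:1409.5915.

\bibitem{KS} Kamgarpour, M., Sage, D.S., 2023. Differential Galois groups of $G$-connections with Coxeter singularities. arXiv:2309.11742.

\bibitem{Ka1} Katz, N.M., 1987. On the calculation of some differential Galois groups. Invent. Math. 87, 13--61.

\bibitem{Ka2} Katz, N.M., 1990. Exponential Sums and Differential Equations. Ann. of Math. Studies 124, Princeton University Press.

\bibitem{Kr} Krichever, I.M., 1978. Commutative rings of ordinary linear differential operators. Funct. Anal. Appl. 12, 175--185.

\bibitem{MRRZ} Morales-Ruiz, J.J., Ramis, J.P., Zurro, M.A., 2026. From spectral curves to variational equations: geometry and differential Galois theory of KdV cnoidal waves. arXiv:2608.25227.

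\bibitem{MRZ} Morales-Ruiz, J.J., Rueda, S.L., Zurro, M.A., 2021. Spectral Picard-Vessiot fields for algebro-geometric Schr\"odinger operators. Ann. Inst. Fourier 71, 1287--1324. arXiv:1708.00431.

\bibitem{PM} Pakovich, F., Muzychuk, M., 2009. Solution of the polynomial moment problem. Proc. London Math. Soc. 99, 633--657. arXiv:0710.4085.

\bibitem{VPS} van der Put, M., Singer, M.F., 2003. Galois Theory of Linear Differential Equations. Grundlehren 328, Springer.

\bibitem{RZ1} Rueda, S.L., Zurro, M.A., 2021. Factoring third order ordinary differential operators over spectral curves. arXiv:2102.04733.

\bibitem{RZ2} Rueda, S.L., Zurro, M.A., 2023. Computing defining ideals of space spectral curves for algebro-geometric third order ODOs. arXiv:2311.09988.

\bibitem{Se} Serre, J.-P., 1997. Galois Cohomology. Springer.

\end{thebibliography}

\end{document}
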